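\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\mfrak}{\mathfrak m}
\newcommand{\B}{\mathrm B}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\enh}{\mathrm{enh}}
\newcommand{\Prst}{\mathrm{Pr}_{\mathrm{st}}}
\newcommand{\Mfg}{\mathcal M_{\mathrm{FG}}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\twoQCoh}{2QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
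\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\colim}{colim}
\let\Bar\relax
\DeclareMathOperator{\Bar}{Bar}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}

\title[Dualizability at finite chromatic height]{Dualizability for algebraic stacks \linebreak at finite chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every quasi-compact spectral algebraic stack with quasi-affine diagonal is $K(n)$-locally $1$-affine, and that its category of $K(n)$-local quasi-coherent sheaves is dualizable, at every prime and every finite height. No condition on stabilizers is needed. The reason is that power operations lift the relevant stabilizers to characteristic zero. The same lifting shows that algebraic stacks with quasi-affine diagonal which are flat over the sphere spectrum are automatically well stabilized.
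\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derived category of an algebraic stack is very sensitive to the characteristic. For a stack $X$ of finite type with affine diagonal in characteristic zero, $\QCoh(X)$ is dualizable by a theorem of Drinfeld and Gaitsgory \cite{DG}. Gaitsgory \cite{G} proved moreover that $X$ is $1$-affine: sheaves of categories on $X$ are the same as modules over $\QCoh(X)$.

In characteristic $p$ the additive group gets in the way. Call $X$ \emph{well stabilized} if no stabilizer at a point of positive characteristic contains $\GG_a$. Hall, Neeman and Rydh \cite{HNR} found that this condition is necessary for compact generation. Stefanich \cite{St} showed that, for Noetherian spectral algebraic stacks with quasi-affine diagonal, it is equivalent both to dualizability and to $1$-affineness.

Over the sphere spectrum, characteristic zero and characteristic $p$ are the two ends of a sequence of characteristics, represented by the Morava K-theories $K(n)$ for $0\leq n\leq\infty$. One may therefore ask at which height the obstruction first appears. Our main result is that it does not appear at any finite height. Fix a prime $p$ and an integer $n\geq 1$, and write $\Ccal_{K(n)}=\Ccal\otimes\Sp_{K(n)}$ for the $K(n)$-localization of a presentable stable $\infty$-category $\Ccal$.

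\begin{theorem}\label{main}
Let $X$ be a quasi-compact spectral algebraic stack with quasi-affine diagonal. Then $\QCoh(X)_{K(n)}$ is dualizable, and is its own dual.
\end{theorem}

There is no hypothesis on the stabilizers, and $X$ need not be Noetherian. As in \cite{St}, dualizability comes from a statement about sheaves of categories:

\begin{theorem}\label{main affineness}
Let $X$ be as in theorem \ref{main}. Then the functor
\[
\Loc_X:\Mod_{\QCoh(X)}\rightarrow\twoQCoh(X)
\]
restricts to an equivalence between $K(n)$-local module categories and sheaves of $K(n)$-local categories.
\end{theorem}

This has the following consequences.

\begin{theorem}\label{main consequences}
Let $X$ and $Y$ be as in theorem \ref{main}.
\begin{enumerate}[\normalfont (1)]
\item We have $\QCoh(X)_{K(n)}=\lim \QCoh(S)_{K(n)}$, where $S$ runs over affine schemes mapping to $X$.
\item We have $\Fun^{\mathrm L}(\QCoh(X)_{K(n)},\QCoh(Y)_{K(n)})=\QCoh(X\times Y)_{K(n)}$.
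\item If $\Ccal$ is a dualizable object of $\twoQCoh(X)$ then $\Gamma(X,\Ccal_{K(n)})$ is dualizable.
\end{enumerate}
\end{theorem}

Let us describe the proof. We attach to $X$ a classical algebraic stack $X_{[n]}$, affine over $X$, which we call its chromatic fiber. Its coordinate rings are Morava E-homology rings with finite coefficients. The behavior of $K(n)$-local sheaves on $X$ is governed by the stabilizers of $X_{[n]}$, which are subgroups of those of $X$.

Power operations and the cofreeness theorem of Burklund, Schlank and Yuan \cite{BSY} lift each geometric point of $X_{[n]}$ to a point of $X$ with values in a Lubin--Tate ring. The lift is canonical, so automorphisms lift too. Hence the group of points of a stabilizer of $X_{[n]}$ embeds in an algebraic group in characteristic zero. Such a group has no infinite elementary abelian $p$-subgroup, so $X_{[n]}$ is always well stabilized. We then apply the estimates of \cite{St} to $X_{[n]}$, and return to $X$ by means of the smash product theorem of Hopkins and Ravenel.

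The lifting argument also gives results with no localization in their statement.

\begin{theorem}\label{main flat}
Let $R$ be a connective commutative ring spectrum with $\pi_0R=\ZZ$ which is not $K(1)$-acyclic at any prime, for instance $\SS$, $\mathrm{ku}$ or $\mathrm{MU}$. Let $X$ be a quasi-separated spectral algebraic stack with separated diagonal which is flat over $R$.
\begin{enumerate}[\normalfont (1)]
\item $X$ is well stabilized.
\item If $X_\cl$ is of finite type over $\ZZ$, then the reduced identity component of every geometric stabilizer of $X$, in any characteristic, is a semi-abelian variety.
\item If in addition the diagonal of $X$ is quasi-affine, then $X$ is $1$-affine and $\QCoh(X)$ is dualizable.
\end{enumerate}
\end{theorem}

In particular, if $G$ is a split reductive group which is not a torus, then $\B G$ has no flat lift to the sphere. Neither does any quasi-separated stack over $\ZZ$ with separated diagonal in which $G$ occurs as a stabilizer in positive characteristic. This applies to moduli of $G$-bundles and of $G$-local systems.

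The closest earlier results concern lifts of particular group schemes. Devalapurkar \cite[proposition A.6]{De} showed that $\GG_a$ does not lift to $\SS$ or $\mathrm{ku}$, even with less than $E_\infty$ commutativity. Szafarczyk \cite[section 4.4]{Sz} treats $\GG_a$ and $\mathrm{GL}_m$ using $\delta$-structures, and Zdanowicz \cite{Z} studies the related obstruction to lifting the Frobenius of a reductive group. Theorem \ref{main flat} concerns arbitrary stacks, whose stabilizers need not be flat over the base.

There is a parallel statement for Artin versions of the even periodic stacks of \cite{MM}. By an \emph{even periodic structure} on $X$ we mean a commutative algebra $\Rcal$ in $\QCoh(X)$ with $\pi_0\Rcal=\pi_0\Ocal_X$, whose sections on every chart are even, weakly periodic and Landweber exact.

\begin{theorem}\label{main periodic}
Let $X$ be a spectral algebraic stack with quasi-affine diagonal such that $X_\cl$ is Noetherian, and let $\Rcal$ be an even periodic structure on $X$. Then $X$ is well stabilized and $1$-affine, and $\Mod_\Rcal(\QCoh(X))$ is dualizable.
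\end{theorem}

We do not prove compact generation. We also do not obtain theorem \ref{main} with $K(n)$ replaced by the telescope $T(n)$ or by $E(n)$. The first would need a substitute for the smash product theorem. The second would need estimates which are uniform along a tower of Moore spectra.

\subsection{Conventions and notation}

Category means $\infty$-category. We follow \cite{St} for spectral algebraic geometry. In particular, affine schemes are spectra of connective commutative ring spectra, algebraic stacks are spectral by default, and $X_\cl$ is the classical truncation of $X$. A \emph{chart} of $X$ is a flat almost finitely presented map $S\to X$ with $S$ affine, and an affine cover is a surjective chart.

Indexing is homological. An exact functor has \emph{amplitude at most $d$} if it sends connective objects to $(-d)$-connective objects.

Let $\Prst$ be the symmetric monoidal category of presentable stable categories. The category $\Sp_{K(n)}$ is an idempotent algebra in $\Prst$. We call its modules $K(n)$-local categories; they are closed under limits and under tensoring with arbitrary objects. For any $\Ccal$ in $\Prst$, the functor $\Ccal\to\Ccal_{K(n)}$ is the localization onto those objects $M$ for which all spectra $\Hom(N,M)$ are $K(n)$-local.

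The category $\Sp_{K(n)}$ is compactly generated \cite{HS}, hence dualizable. Its dual is $K(n)$-local, so
\[
\Sp_{K(n)}^\vee=\Sp_{K(n)}^\vee\otimes\Sp_{K(n)}=\Fun^{\mathrm L}(\Sp_{K(n)},\Sp_{K(n)})=\Sp_{K(n)}.
\]

\section{Chromatic fibers}\label{section fibers}

This section contains the geometric part of the argument. In \ref{subsection operations} we recall the input from chromatic homotopy theory and use it to lift points. In \ref{subsection stabilizers} we define chromatic fibers and lift their stabilizers.

\subsection{Power operations and canonical lifts}\label{subsection operations}

Let $E$ be the Morava E-theory of a formal group of height $n$ over $\FF_p$, and let $\mfrak$ be the maximal ideal of $\pi_0E$. For an algebraically closed field $\Omega$ of characteristic $p$, let $E(\Omega)$ be the corresponding E-theory over $\Omega$ and put
\[
O_\Omega=\pi_0E(\Omega)=W(\Omega)[[u_1,\ldots,u_{n-1}]].
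\]
This is a local domain of characteristic zero, with $O_\Omega/\mfrak=\Omega$.

By \cite{Re}, the ring $\pi_0$ of a $K(n)$-local commutative $E$-algebra is naturally an algebra over a monad $\TT$ of power operations. All we need to know about $\TT$ is the following cofreeness property. For $n=1$ it is Joyal's universal property of the Witt vectors among $\delta$-rings.

\begin{theorem}[{\cite[theorem 3.4]{BSY}}]\label{cofree}
Let $B$ be a $\TT$-algebra. Reduction modulo $\mfrak$ is a bijection from the set of $\TT$-algebra maps $B\to O_\Omega$ to the set of ring maps $B/\mfrak\to\Omega$.
\end{theorem}

Because of the completion involved in $K(n)$-localization, these $\TT$-algebras do not form quasi-coherent sheaves. We get around this by using a second ring alongside them.

\begin{notation}
By \cite{Bu} there is a finite $p$-local spectrum $F$ of type $n$ with the structure of an $E_2$-algebra. We fix one. For a commutative ring spectrum $R$, not necessarily connective, put
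\[
A(R)=\pi_0(R\otimes E\otimes F),\qquad B(R)=\pi_0L_{K(n)}(R\otimes E).
\]
Then $A(R)$ is a commutative ring and $B(R)$ is a $\TT$-algebra.

The fiber of $R\otimes E\to L_{K(n)}(R\otimes E)$ is $E$-local and $K(n)$-acyclic, so it vanishes after tensoring with $F$. We therefore have natural ring maps
\[
\pi_0R\rightarrow B(R)\rightarrow A(R).
\]
Since $\pi_0(E\otimes F)$ has finite length over $\pi_0E$, a power of $\mfrak$ vanishes in $A(R)$.
\end{notation}

\begin{lemma}\label{lift affine}
To each ring map $\varphi:A(R)\to\Omega$ one can attach a ring map $\theta(\varphi):\pi_0R\to O_\Omega$ which lifts the restriction of $\varphi$ to $\pi_0R$. This assignment is natural in the commutative ring spectrum $R$.
\end{lemma}
\begin{proof}
The restriction of $\varphi$ to $B(R)$ kills $\mfrak$. By theorem \ref{cofree} it lifts to a unique $\TT$-algebra map $B(R)\to O_\Omega$. Let $\theta(\varphi)$ be the restriction of this lift to $\pi_0R$. A map $R\to R'$ induces a $\TT$-algebra map $B(R)\to B(R')$, so naturality follows from uniqueness.
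\end{proof}

\subsection{Lifting stabilizers}\label{subsection stabilizers}

\begin{definition}\label{definition fiber}
Let $X$ be an algebraic stack and let $\Rcal$ be a commutative algebra in $\QCoh(X)$. Then $\Acal=\pi_0(\Rcal\otimes E\otimes F)$ is a commutative algebra in $\QCoh(X)^\heartsuit$. The \emph{chromatic fiber} of $(X,\Rcal)$ is the relative spectrum of $\Acal$ over $X_\cl$. When $\Rcal=\Ocal_X$ we denote it by $X_{[n]}$.
\end{definition}

The chromatic fiber $Z$ is a classical algebraic stack, affine over $X$, on which $p$ is nilpotent. Flat pullback is t-exact, so for every chart $S\to X$ we have
\begin{equation}\label{chart formula}
S\times_XZ=\Spec A(\Gamma(S,\Rcal)).
\end{equation}

\begin{theorem}\label{stabilizers}
Let $X$ be a quasi-separated algebraic stack with separated diagonal, and let $Z$ be the chromatic fiber of $(X,\Rcal)$. Let $z$ be a point of $Z$ with values in an algebraically closed field $\Omega$. Then the abstract group $\Aut_{Z(\Omega)}(z)$ embeds in the group of rational points of an algebraic group over a field of characteristic zero. In particular, it has no infinite elementary abelian $p$-subgroup, and $Z$ is well stabilized.
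\end{theorem}

\begin{lemma}\label{lift spaces}
In the setting of theorem \ref{stabilizers}, let $Y$ be an algebraic space which is flat and locally almost finitely presented over $X$. There is a map of sets
\[
\theta_Y:(Y\times_XZ)(\Omega)\rightarrow Y(O_\Omega)
\]
whose composite with $Y(O_\Omega)\to Y(\Omega)$ is the projection. It is natural for all morphisms over $X$ between such spaces.
\end{lemma}
\begin{proof}
Suppose first that $Y$ is affine, and put $R=\Gamma(Y,\Rcal)$. By \eqref{chart formula}, an element of the source is a map $\varphi:A(R)\to\Omega$. We send it to the composite
\[
\pi_0\Ocal(Y)\rightarrow\pi_0R\xrightarrow{\theta(\varphi)}O_\Omega.
\]
By lemma \ref{lift affine} this is natural for all maps of charts, flat or not.

In general, a point $y$ of the source lifts to $(S\times_XZ)(\Omega)$ for some affine $S$ which is \'etale over $Y$. Define $\theta_Y(y)$ by applying $\theta_S$ to this lift and mapping to $Y$. Two choices $S$, $S'$ with their lifts are dominated by a third, which is \'etale over $S\times_YS'$. So the result is independent of choices.

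For naturality along $Y\to Y'$, first choose $S'\to Y'$ with a lift of the image of $y$. Then choose $S$ \'etale over $Y\times_{Y'}S'$ with a lift of $y$ compatible with it, and apply the affine case to $S\to S'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{stabilizers}]
Choose a chart $U\to X$ and a lift $u$ of $z$ to $(U\times_XZ)(\Omega)$. This is possible since $\Omega$ is algebraically closed. Let $U_\bullet$ be the \v{C}ech nerve of $U\to X$. Lemma \ref{lift spaces} gives maps of simplicial sets
\[
(U_\bullet\times_XZ)(\Omega)\xrightarrow{\ \theta\ }U_\bullet(O_\Omega)\rightarrow U_\bullet(\Omega)
\]
whose composite is the projection. Each of the three is the nerve of a groupoid, which maps fully faithfully to $Z(\Omega)$, $X(O_\Omega)$ and $X(\Omega)$ respectively.

Let $\tilde x\in X(O_\Omega)$ and $x\in X(\Omega)$ be the images of $u$. Passing to automorphisms we obtain group homomorphisms
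\[
\Aut_{Z(\Omega)}(z)\rightarrow\Aut_{X(O_\Omega)}(\tilde x)\rightarrow\Aut_{X(\Omega)}(x).
\]
The composite is injective because $Z\to X$ is affine. Hence the first map is injective.

The middle group is $H(O_\Omega)$, where $H$ is the automorphism group space of $\tilde x$ in $X_\cl$. By our assumptions on the diagonal, $H$ is separated and of finite type over $O_\Omega$. Let $L$ be the fraction field of $O_\Omega$, which has characteristic zero. By separatedness, $H(O_\Omega)\to H(L)$ is injective. This gives the desired embedding.

Let $\Gamma$ be an elementary abelian $p$-subgroup of $H(L)$. Its closure in $H_L$ is a commutative algebraic group killed by $p$. The Lie algebra of the closure is then also killed by $p$, so it is zero, and $\Gamma$ is finite.

Finally, $\GG_a(\Omega)$ is an infinite elementary abelian $p$-group. So the stabilizer of $z$ does not contain $\GG_a$.
\end{proof}

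\section{Codescent with coefficients}\label{section codescent}

We now explain how information about a stack affine over $X$ gives information about $X$. In \ref{subsection bar} we prove that the bar construction converges on a suitable class of sheaves. In \ref{subsection local} we show that convergence on $K(n)$-local sheaves implies $K(n)$-local $1$-affineness. Both arguments adapt those of \cite[section 3.3]{St}.

Throughout this section $X$ is a quasi-compact algebraic stack with quasi-affine diagonal. We fix an affine cover $U\to X$, with \v{C}ech nerve $q_m:U_m\to X$. Each $U_m$ is a quasi-affine scheme.

\subsection{Convergence of the bar construction}\label{subsection bar}

\begin{notation}
For a quasi-affine morphism $q$, let $q^?$ be the right adjoint of $q_*$. For $M$ in $\QCoh(X)$ there is a simplicial object $\Bar(M)_\bullet$ with terms $(q_m)_*q_m^?M$, augmented to $M$. We write $C(M)$ for the cofiber of $|\Bar(M)_\bullet|\to M$. The functor $C$ is exact, but need not preserve colimits.
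\end{notation}

We use the following result of Stefanich. It combines corollary 5.1.5(ii), propositions 4.1.2, 4.1.11 and 3.3.12, and lemma 3.3.13 of \cite{St}. The bounds there are stated for affine covers; they hold for any chart, since a chart is a summand of an affine cover.

\begin{theorem}[\cite{St}]\label{stefanich}
\leavevmode
\begin{enumerate}[\normalfont (1)]
\item There is an integer $d$ such that $q_*$ has amplitude at most $d$ for every chart $q$ of $X$.
\item Suppose that the reduced identity component of every geometric stabilizer of $X$ is a torus. Then $X$ is $1$-affine, the functor $C$ is zero, and there is an integer $d$ such that $q^?$ has amplitude at most $d$ for every chart $q$ of $X$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{bar converges}
Let $f:Z\to X$ be an affine morphism, and suppose that the reduced identity component of every geometric stabilizer of $Z$ is a torus. Let $M$ be an object of $\QCoh(X)$ all of whose homotopy sheaves lie in $f_*\QCoh(Z)^\heartsuit$. Then $C(M)=0$.
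\end{proposition}

Note that $M$ itself is not assumed to be a pushforward from $Z$.

\begin{lemma}\label{uniform bound}
In the setting of proposition \ref{bar converges}, there is an integer $c$ such that $\Bar(\tau_{\geq k}M)_m$ is $(k-c)$-connective for all $k$ and $m$.
\end{lemma}
\begin{proof}
Choose $d$ satisfying theorem \ref{stefanich}(1) for $X$ and theorem \ref{stefanich}(2) for $Z$.

Let $q:S\to X$ be a chart. Its base change $q_Z$ is a chart of $Z$. Passing to right adjoints in the base change isomorphism gives
\begin{equation}\label{base change}
q^?f_*=(f_S)_*q_Z^?,
\end{equation}
where $f_S$ is the base change of $f$. Since $f_S$ is affine, $q^?\pi_jM$ is $(-d)$-connective for every $j$. Hence $q^?\tau_{\leq l}\tau_{\geq k}M$ is $(k-d)$-connective for every $l$.

The t-structure on $\QCoh(X)$ is left complete, $q^?$ preserves limits, and sequential limits in $\QCoh(S)$ lower connectivity by at most one. So $q^?\tau_{\geq k}M$ is $(k-d-1)$-connective, and $q_*q^?\tau_{\geq k}M$ is $(k-2d-1)$-connective.

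It remains to pass from charts to the quasi-affine schemes $U_m$. By the projection formula, $(q_m)_*q_m^?$ is the internal Hom out of $(q_m)_*\Ocal_{U_m}$. Choose a finite affine open cover of $U_m$. All its intersections are affine, so it exhibits $(q_m)_*\Ocal_{U_m}$ as a finite limit of objects $q_*\Ocal_S$ with $q$ a chart. Hence $(q_m)_*q_m^?$ is a finite colimit of functors $q_*q^?$. Colimits preserve connectivity, so we may take $c=2d+1$.
\end{proof}

\begin{proof}[Proof of proposition \ref{bar converges}]
Formula \eqref{base change} also holds for the maps $q_m$. So $f_*$ intertwines the bar constructions of $Z$ and $X$. It also preserves colimits. Theorem \ref{stefanich}(2) for $Z$ therefore gives $C(\pi_jM)=0$ for every $j$.

It follows that $C(\tau_{\geq k}M)$ is independent of $k$. By lemma \ref{uniform bound} its connectivity tends to infinity with $k$, so it vanishes. Thus $C(M)\to C(\tau_{<k}M)$ is an isomorphism for all $k$, and
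\[
C(M)=\colim_{k\to-\infty}C(\tau_{<k}M).
\]

For fixed $m$, the functor $(q_m)_*q_m^?$ is left t-exact up to a shift, because its left adjoint $(q_m)_*q_m^*$ has bounded amplitude. Since the t-structure is compatible with filtered colimits, we get
\[
\colim_{k\to-\infty}\Bar(\tau_{<k}M)_m=0.
\]
Likewise $\colim_{k\to-\infty}\tau_{<k}M=0$. Commuting this colimit with the geometric realization shows that $C(M)=0$.
\end{proof}

\subsection{A criterion for local $1$-affineness}\label{subsection local}

Let $\QCoh_\co(X)=\colim\QCoh(S)$ be the colimit in $\Prst$ along pushforwards, over affine schemes $S$ mapping to $X$. Pushforward to $X$ gives a morphism of $\QCoh(X)$-modules
\[
\nu:\QCoh_\co(X)\rightarrow\QCoh(X).
\]
We need three facts from \cite{St}, none of which involves the stabilizers.
\begin{enumerate}[(a)]
\item The counit of the adjunction between $\nu$ and its right adjoint is the map $|\Bar(M)_\bullet|\to M$ (remark 3.3.10 and the proof of proposition 3.3.12).
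\item For $S$ affine over $X$, the $\QCoh(X)$-module $\QCoh(S)$ is dualizable, and the functor $\nu\otimes_{\QCoh(X)}\QCoh(S)$ is an equivalence (proposition 3.2.5 and remark 3.3.3).
\item The functor $\Loc_X$ sends $\Ccal$ to the sheaf $S\mapsto\Ccal\otimes_{\QCoh(X)}\QCoh(S)$. Its right adjoint $\Gamma^\enh(X,-)$ takes the limit over $S$, and is fully faithful (remark 3.1.7 and proposition 3.2.8).
\end{enumerate}

\begin{proposition}\label{criterion}
Suppose that $C(M)\otimes F=0$ for every $K(n)$-local object $M$ of $\QCoh(X)$. Then:
\begin{enumerate}[\normalfont (1)]
\item The functor $\nu_{K(n)}:\QCoh_\co(X)_{K(n)}\to\QCoh(X)_{K(n)}$ is an equivalence.
\item $\Loc_X$ restricts to an equivalence on $K(n)$-local objects.
\item $\QCoh(X)_{K(n)}$ is dualizable and self dual.
\end{enumerate}
\end{proposition}
\begin{proof}
In this proof $\otimes_X$ denotes the tensor product over $\QCoh(X)$.

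We begin with (1). Right adjoints preserve $K(n)$-local objects. So by (a), the cofiber of the counit for $\nu_{K(n)}$ at $M$ is the $K(n)$-localization of $C(M)$. This vanishes, since tensoring with $F$ commutes with localization and is conservative on local objects. Hence $\nu_{K(n)}$ has a fully faithful right adjoint, and it suffices to show that its kernel $\Kcal$ is zero.

Tensoring with a dualizable module preserves kernels, so (b) gives $\Kcal\otimes_X\QCoh(S)=0$ for every affine $S$ over $X$. Taking the colimit, $\Kcal\otimes_X\QCoh_\co(X)=0$. Since $\Kcal$ is $K(n)$-local, the functor
\[
\Kcal\otimes_X\nu:\Kcal\otimes_X\QCoh_\co(X)\rightarrow\Kcal
\]
agrees with $\Kcal\otimes_X\nu_{K(n)}$. Its image therefore generates $\Kcal$ under colimits, because $\nu_{K(n)}$ is essentially surjective. So $\Kcal=0$.

We turn to (2). By (1), every $K(n)$-local module $\Ccal$ satisfies
\[
\Ccal=\Ccal\otimes_X\QCoh_\co(X)=\colim\,\Ccal\otimes_X\QCoh(S).
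\]
Hence $\Loc_X$ is conservative on $K(n)$-local modules. Both $\Loc_X$ and $\Gamma^\enh(X,-)$ preserve $K(n)$-local objects, by their descriptions in (c). A conservative functor with a fully faithful right adjoint is an equivalence, which proves (2).

It remains to prove (3). Let $\Dcal$ be a presentable stable category. Applying (2) to the module $\Dcal\otimes\QCoh(X)_{K(n)}$ gives
\begin{equation}\label{limit formula}
\Dcal\otimes\QCoh(X)_{K(n)}=\lim\left(\Dcal\otimes\QCoh(S)_{K(n)}\right).
\end{equation}
Each $\QCoh(S)_{K(n)}$ is self dual, and under these dualities pushforward is dual to pullback. So by (1), the canonical functor
\[
\Dcal\otimes\Fun^{\mathrm L}(\QCoh(X)_{K(n)},\Sp)\rightarrow\Fun^{\mathrm L}(\QCoh(X)_{K(n)},\Dcal)
\]
is identified with
\[
\Dcal\otimes\lim\QCoh(S)_{K(n)}\rightarrow\lim\left(\Dcal\otimes\QCoh(S)_{K(n)}\right).
\]
This is an equivalence, by \eqref{limit formula} for $\Sp$ and for $\Dcal$. Hence $\QCoh(X)_{K(n)}$ is dualizable, and its dual is $\lim\QCoh(S)_{K(n)}=\QCoh(X)_{K(n)}$.
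\end{proof}

\section{Proofs of the main results}

We prove the $K(n)$-local theorems in \ref{subsection proofs local}, and the theorems about flat and even periodic stacks in \ref{subsection proofs integral}.

\subsection{Arbitrary stabilizers}\label{subsection proofs local}

We use the smash product theorem of Hopkins and Ravenel in the following form: the $E$-local sphere $L_n\SS$ belongs to the thick tensor ideal of spectra generated by $E$. See \cite[chapter 8]{Ra} and \cite[theorem 4.18]{M}.

\begin{proof}[Proof of theorems \ref{main} and \ref{main affineness}]
The stack $X_{[n]}$ is affine over $X$, so it is quasi-compact with quasi-affine diagonal. Its stabilizers are affine and its points have characteristic $p$. By theorem \ref{stabilizers}, none of its geometric stabilizers contains $\GG_a$. Their reduced identity components are therefore tori \cite[lemma 4.1]{HNR}.

Let $M$ be any object of $\QCoh(X)$. The homotopy sheaves of $M\otimes E\otimes F$ are modules over $\pi_0(\Ocal_X\otimes E\otimes F)$, so they are pushed forward from $X_{[n]}$. Proposition \ref{bar converges} gives
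\[
C(M\otimes E\otimes F)=0.
\]

Consider the class of spectra $T$ such that $C(M\otimes T\otimes F)=0$ for all $M$. It is thick because $C$ is exact. It is a tensor ideal because we may replace $M$ by its tensor product with any spectrum. It contains $E$, so it contains $L_n\SS$.

Now let $M$ be $K(n)$-local, so that $M=M\otimes L_n\SS$. As $F$ is finite and $C$ is exact,
\[
C(M)\otimes F=C(M\otimes L_n\SS\otimes F)=0.
\]
Both theorems now follow from proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main consequences}]
Part (1) is \eqref{limit formula} with $\Dcal=\Sp$.

For (2), self duality identifies the left hand side with $\QCoh(X)_{K(n)}\otimes\QCoh(Y)_{K(n)}$. Applying \eqref{limit formula} twice, this is the limit of $\QCoh(S\times T)_{K(n)}$ over affine schemes $S\to X$ and $T\to Y$. The colimit of the products $S\times T$ is $X\times Y$, so (1) for $X\times Y$ identifies this limit with the right hand side.

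For (3), put $\mathcal Q=\QCoh(X)_{K(n)}$. The equivalence of theorem \ref{main affineness} is symmetric monoidal. So $\mathcal N=\Gamma(X,\Ccal_{K(n)})$ is a dualizable $\mathcal Q$-module, say with dual $\mathcal N'$. For $\Dcal$ in $\Prst$, theorem \ref{main} gives
\[
\Fun^{\mathrm L}(\mathcal N,\Dcal)=\Fun^{\mathrm L}_{\mathcal Q}(\mathcal N,\mathcal Q^\vee\otimes\Dcal)=(\mathcal N'\otimes_{\mathcal Q}\mathcal Q^\vee)\otimes\Dcal,
\]
compatibly with the action of $\Prst$. Hence $\mathcal N$ is dualizable.
\end{proof}

\subsection{Flat and even periodic stacks}\label{subsection proofs integral}

\begin{proof}[Proof of theorem \ref{main flat}]
We first prove (1). Let $x$ be a geometric point of $X$ with values in a field $\Omega$ of characteristic $p$, and take $n=1$. Since $R$ is not $K(1)$-acyclic, $A(R)$ is a nonzero ring, in which $p$ is nilpotent. After enlarging $\Omega$ we may choose a map $A(R)\to\Omega$.

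Flatness of $X$ over $R$ gives
\[
X_{[1]}=X_\cl\times_{\Spec\ZZ}\Spec A(R),
\]
where the fiber product is classical. So $x$ lifts to a point of $X_{[1]}$ with the same stabilizer. By theorem \ref{stabilizers}, this stabilizer does not contain $\GG_a$.

For (2), it suffices by \cite[lemma 4.1]{HNR} to show that no geometric stabilizer contains $\GG_a$. Suppose given a point $x\in X(\Omega)$ and a monomorphism from $\GG_a$ to its stabilizer. Since $X_\cl$ is finitely presented over $\ZZ$, both descend to a finitely generated subring of $\Omega$. Specializing to a closed point of that ring produces a stabilizer in positive characteristic which contains $\GG_a$. This contradicts (1).

In the setting of (3) the stabilizers are affine, so their reduced identity components are tori by (2). Hence $X$ is $1$-affine by theorem \ref{stefanich}(2). Finally, $1$-affineness implies dualizability by \cite[proposition 3.1.5]{St}.
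\end{proof}

\begin{proof}[Proof of theorem \ref{main periodic}]
The even periodic structure gives a flat map $X_\cl\to\Mfg$ to the moduli stack of formal groups. Let $x$ be a geometric point of $X$ with values in a field $\Omega$ of characteristic $p$. The formal group at $x$ has some finite height $n\geq1$. Indeed, otherwise Landweber exactness would give an infinite regular sequence in a Noetherian local ring.

Let $Z$ be the chromatic fiber of $(X,\Rcal)$ at this height. Let $R$ be the sections of $\Rcal$ on a chart. By Landweber exactness, $R\otimes E$ is a flat $E$-module and
\[
\Spec\pi_0(R\otimes E)=\Spec\pi_0R\times_{\Mfg}\Spec\pi_0E.
\]
It follows that
\[
Z=X_\cl\times_{\Mfg}\Spec\pi_0(E\otimes F).
\]
Formal groups of the same height over an algebraically closed field are isomorphic, so $x$ lifts to a point $z$ of $Z$. The group $\Aut_{Z(\Omega)}(z)$ is the kernel of the action of $\Aut_{X(\Omega)}(x)$ on the formal group at $x$.

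The automorphisms of this formal group are units in a division algebra, so an elementary abelian $p$-group of them has order at most $p$. If the stabilizer of $x$ contained $\GG_a$, then $\Aut_{Z(\Omega)}(z)$ would contain a subgroup of finite index in $\GG_a(\Omega)$. This contradicts theorem \ref{stabilizers}. Hence $X$ is well stabilized.

Since $X_\cl$ is Noetherian, $X$ is then $1$-affine by theorem 5.1.1 and propositions 4.1.16 and 4.1.11 of \cite{St}. So $\QCoh(X)$ is dualizable. The category $\Mod_\Rcal(\QCoh(X))$ is a dualizable $\QCoh(X)$-module. It is therefore dualizable in $\Prst$, by the argument for theorem \ref{main consequences}(3).
\end{proof}

\end{document}
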